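\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,a4,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\rmi}{{\rm i}}
\newcommand{\adj}{\operatorname{adj}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Magnetic bottles on weighted graphs]{Magnetic bottles and effective
resistances on weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A10, 47A63, 05C50, 05C63, 81Q10}
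\keywords{discrete magnetic Laplacian, magnetic bottle, effective resistance,
Hardy inequality, form-domain}

\begin{abstract}
We determine the locally finite weighted graphs on which a magnetic field can
remove the essential spectrum of the Laplacian. Up to absolute constants, every
graph carries a strongest magnetic field, and this field acts like an electric
potential given explicitly by effective resistances. We then characterize the
electric potentials that can be replaced by a magnetic field.
\end{abstract}

\maketitle

\section{Introduction}

A magnetic field can confine a quantum particle with no help from an electric
potential. The Laplacian then has a compact resolvent, and one speaks of a
\emph{magnetic bottle}, see \cite{AHS} for $\R^d$ and \cite{GoMo} for manifolds
with cusps. Gol\'enia and Truc \cite{GT} showed that this also happens on
certain weighted products of graphs, the discrete cusps. In $\R^d$ a field may be
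as strong as one wishes. On a graph the fluxes are angles, and a tree carries
none, so the geometry limits what a field can do. In this article we find this
limit for an arbitrary weighted graph, and we show that every potential below it
can be imitated by a field.

Let us fix the framework. A \emph{graph} $\Gc=(\Ec,\Vc,m)$ consists of a finite
or countable set $\Vc$, of symmetric edge weights
$\Ec:\Vc\times\Vc\to[0,\infty)$ vanishing on the diagonal, and of a measure
$m:\Vc\to(0,\infty)$. The \emph{edges} are the pairs $e=\{x,y\}$ with
$b_e:=b_{xy}:=\Ec(x,y)>0$. Our only standing assumptions are that $\Gc$ is
connected, has at least one edge, and that each vertex has finitely many
neighbors. A \emph{magnetic potential} $\theta$ is an antisymmetric function on
the oriented edges with values in $\R/2\pi\Z$. On the space $\Cc_c(\Vc)$ of
finitely supported functions, set
\[
Q_\theta(f):=\sum_{e=\{x,y\}}b_e\,\big|f(x)-e^{\rmi\theta_{xy}}f(y)\big|^2 .
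\]
The \emph{magnetic Laplacian} $\Delta_\theta$ is the Friedrichs operator of this
form in $\ell^2(\Vc,m)$. The operator $\Delta_0+V$, for a function $V\geq0$, is
defined in the same way. The \emph{degree} is
$\deg(x):=m(x)^{-1}\sum_yb_{xy}$.

Most known results concern a given $\theta$. In \cite{CTT}, $\Delta_\theta$ is
bounded from below by a potential built from the holonomy of finite subgraphs.
Cheeger inequalities are proved in \cite{LLPP}; as usual, their two sides differ
by a square. The bottles of \cite{GT} satisfy
\begin{equation}\label{e:deg}
\Dc\big(\Delta_\theta^{1/2}\big)=\Dc\big(\deg^{1/2}\big),
\end{equation}
and \cite{BGKLM} shows that \eqref{e:deg} is equivalent to a magnetic sparseness
condition. This does not cover the bottles for which \eqref{e:deg} fails.
Concerning the best choice of $\theta$, Marcus, Spielman, and Srivastava
\cite{MSS1} obtain $\Delta_\theta\geq d-2\sqrt{d-1}$ on any finite simple
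$d$-regular graph. For finite simple graphs, the \emph{magneto-spectral height}
$\nu(\Gc):=\max_\theta\lambda_1(\Delta_\theta)$ is introduced in \cite{HHKLMP}.
Its authors compute it for several families and give various upper and lower
bounds. They ask what it measures, and whether connections of higher rank carry
more information.

Our answer involves a single function. Given an edge $e=\{x,y\}$, let
\[
c_e:=\inf\Big\{\sum_{e'=\{x',y'\}\neq e}b_{e'}\,|f(x')-f(y')|^2,\quad
f:\Vc\to\R,\ f(x)=0,\ f(y)=1\Big\}
\]
be the effective conductance between its ends once it has been removed. Set
\begin{equation}\label{e:W}
s_e:=\frac{c_e}{b_e+c_e}\qquad\mbox{and}\qquad
W_\Gc(x):=\frac1{m(x)}\sum_{y}b_{xy}\,s_{xy}^2 .
\end{equation}
Equivalently $s_e=1-b_eR_{\rm eff}(e)$, where $R_{\rm eff}$ is the free effective
resistance. On a finite graph, $s_e$ is the probability that the weighted random
spanning tree avoids $e$, see \cite{LP}. We write $\lesssim$ and $\asymp$ for
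inequalities that hold up to \emph{absolute} constants, which depend neither on
the graph nor on its weights. We prove the following.
\begin{enumerate}[1)]
\item Every $\theta$ satisfies $\Delta_\theta\lesssim\Delta_0+W_\Gc$ in a
suitable gauge, and one of them satisfies
$\Delta_{\theta_*}\asymp\Delta_0+W_\Gc$ (Theorem \ref{t:max}). In particular,
$\nu(\Gc)\asymp\lambda_1(\Delta_0+W_\Gc)$.
\item The graph carries a magnetic bottle if and only if $\Delta_0+W_\Gc$ has a
compact resolvent. The only obstruction to confinement is that a field can be
gauged away on a forest (Corollary \ref{c:bottle}).
\item For every $V\geq0$ with $V\leq\Delta_0+W_\Gc$, there is $\theta$ such that
$\Delta_\theta\asymp\Delta_0+V$. Up to a constant factor, this condition on $V$
is necessary (Theorem \ref{t:main}).
\end{enumerate}
These are inequalities between forms. They determine the form-domain, and every
eigenvalue up to a bounded factor. They do not give asymptotic equalities, and we
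have not optimized the constants.

As an illustration, we allow the sections of a discrete cusp to grow.

\begin{example}\label{ex:intro}
For $n\in\N$, take a cycle $\{n\}\times\Z/\ell_n\Z$, with $\ell_n\geq3$, whose
edges have weight $1$ and whose vertices have measure $m_n$. Join $(n,0)$ to
$(n+1,0)$ by an edge of any positive weight. Then $W_\Gc=2/(m_n\ell_n^2)$ on the
$n$-th cycle. Moreover:
\begin{enumerate}[1)]
\item Some $\Delta_\theta$ has a compact resolvent if and only if
$m_n\ell_n^2\to0$.
\item If $0\leq V\leq W_\Gc$, there is $\theta$ with
$\Delta_\theta\asymp\Delta_0+V$.
\item If $m_n\to0$ and $\ell_n\to\infty$, then \eqref{e:deg} fails for every
$\theta$.
\end{enumerate}
\end{example}

The mechanism is the following. Give the length $s_e$ to each edge $e$. The total
length of a subgraph is then at least its number of independent cycles. This
leaves enough room to dilute any field so that $e$ carries an angle $O(s_e)$, at
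an energy cost $O(b_es_e^2)$. Conversely, for well chosen fluxes, no wave
function can avoid this cost.

Section \ref{s:res} gathers facts about gauges and resistances. The field is
diluted in Section \ref{s:gauge}, and the opposite estimate is proved in Section
\ref{s:hardy}. Magnetic bottles are characterized in Section \ref{s:bottle}.
Section \ref{s:prescribe} contains the main theorem and ends with the proof of
Example \ref{ex:intro}. The only deep result that we quote is Theorem
\ref{t:MSS}, from \cite{MSS2}.

\medskip
\noindent\textbf{Notation:} Inequalities between forms or operators are
understood on $\Cc_c(\Vc)$. The $n$-th min-max value of $H$ is $\lambda_n(H)$,
$n\geq1$. A \emph{forest} is a set of edges that contains no cycle.

\section{Main results}

\subsection{Gauges and effective resistances}\label{s:res}

The measure $m$ plays no role in most proofs. We therefore identify a function
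$v:\Vc\to\R$, denoted by a lower case letter, with the form
$v[f]:=\sum_xv(x)|f(x)|^2$, and we write $v(A):=\sum_{x\in A}v(x)$. The potential
$V$ corresponds to $v=mV$. Given a function $\kappa$ on the edges, set
$\widehat\kappa(x):=\sum_y\kappa_{xy}$, so that
\[
\widehat\kappa[f]=\sum_{e=\{x,y\}}\kappa_e\big(|f(x)|^2+|f(y)|^2\big),
\qquad w_\Gc:=mW_\Gc=\widehat{bs^2}.
\]

A \emph{$1$-form} is a real antisymmetric function on the oriented edges, for
instance $d\sigma_{xy}:=\sigma(y)-\sigma(x)$. We have
$Q_{\theta+d\sigma}(f)=Q_\theta(e^{\rmi\sigma}f)$, and we say that $\theta$ and
$\theta+d\sigma$ are \emph{gauge equivalent}. An inequality $v\leq Q_\theta$ is
preserved by a change of gauge, and also by $\theta\mapsto-\theta$ (conjugate
$f$). Given a forest, any $\theta$ is gauge equivalent to a potential that
vanishes on it. For a $1$-form $\alpha$,
\begin{equation}\label{e:basic}
Q_0(|f|)\leq Q_\theta(f)\qquad\mbox{and}\qquad
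Q_{\theta+\alpha}\leq2Q_\theta+\widehat{b\alpha^2}.
\end{equation}
The second inequality holds because adding $\alpha$ to $\theta$ changes
$|f(x)-e^{\rmi\theta_{xy}}f(y)|$ by at most $|\alpha_{xy}|\min(|f(x)|,|f(y)|)$.

Set $Lh(x):=\sum_yb_{xy}(h(x)-h(y))$. For a real function $h$ and
$f\in\Cc_c(\Vc)$, expanding the squares gives the ground state representation
\begin{equation}\label{e:gsr}
Q_0(hf)=\sum_{e=\{x,y\}}b_e\,h(x)h(y)\,|f(x)-f(y)|^2+(hLh)[f].
\end{equation}
Applied to $|f|/h$, it yields
\begin{equation}\label{e:picone}
(Lh/h)[f]\leq Q_0(|f|),\qquad\mbox{if }h>0.
\end{equation}

When $\Gc$ is finite, we endow the $1$-forms with the Euclidean norm
$\|\alpha\|^2:=\sum_eb_e\alpha_e^2$ and denote by $\Pi$ the orthogonal projection
whose kernel is the space of all $d\sigma$. Thus $\Pi\alpha$ is gauge equivalent
to $\alpha$. We orient the edges, and $1_e$ is the $1$-form equal to $1$ on $e$
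and to $0$ on the other edges. The next lemma is classical; its last identity is
Foster's theorem \cite{Fo}.

\begin{lemma}\label{l:s}
Write $s_e^\Hc$ for the number $s_e$ computed in a connected subgraph $\Hc$.
\begin{enumerate}[1)]
\item We have $s^\Hc_e\leq s_e$. If finite connected subgraphs $\Hc_n$ increase
to $\Gc$, then $s_e^{\Hc_n}\to s_e$.
\item If $\Gc$ is finite and has $N$ edges, then $\|\Pi1_e\|^2=b_es_e$ and
$\sum_es_e=N-|\Vc|+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Restricting test functions gives $c_e^\Hc\leq c_e$. The minimizers for
$c_e^{\Hc_n}$ can be taken with values in $[0,1]$. A subsequence converges
pointwise, and Fatou's lemma gives $c_e\leq\lim c_e^{\Hc_n}$. Next,
\[
\|\Pi1_e\|^2=\min_\sigma\|1_e-d\sigma\|^2
=\min_{j\in\R}\big(b_e(1-j)^2+c_ej^2\big)=b_es_e .
\]
The forms $b_e^{-1/2}1_e$ are an orthonormal basis, so $\sum_es_e$ is the rank of
$\Pi$.
\end{proof}

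\subsection{The choice of a gauge}\label{s:gauge}

For a set $P$ of edges, write $s(P):=\sum_{e\in P}s_e$. We use a weighted version
of the usual count of long chains in a sparse graph.

\begin{lemma}\label{l:ears}
The edges of a finite subgraph of $\Gc$ can be partitioned into pieces
$P_1,\ldots,P_n$ with the following property. Call a vertex of $P_i$ \emph{new}
if it lies on no earlier piece. Each $P_i$ is
\begin{itemize}
\item either a \emph{pendant edge}: a single edge with a new endpoint,
\item or an \emph{ear}: a simple path or cycle $x_0,\ldots,x_k$ such that
$x_1,\ldots,x_{k-1}$ are new and $s(P_i)\geq1/3$.
\end{itemize}
Removing one edge from each ear leaves a forest.
\end{lemma}

\begin{proof}
By induction on the number of edges, it is enough to find the last piece. If a
vertex has exactly one neighbor in the subgraph, take the corresponding edge.
Otherwise, consider a component $\Hc$ that contains an edge. If it is a cycle,
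then $s(\Hc)\geq1$ by Lemma \ref{l:s}, and we take $\Hc$. If not, $\Hc$ has
$q\geq1$ vertices with at least three neighbors. They cut $\Hc$ into $p\geq3q/2$
paths or cycles whose inner vertices have two neighbors. Lemma \ref{l:s} gives
$s(\Hc)\geq p-q+1>p/3$, so one of these is an ear.

Finally, consider a cycle and the last piece in which it has an edge. This piece
is not a pendant edge. It is an ear, and the cycle contains all of it.
\end{proof}

Given a forest $F$, let $T_F$ be the Friedrichs operator of the form
\[
Q^F(f):=\sum_{\{x,y\}\in F}b_{xy}|f(x)-f(y)|^2
+\sum_{\{x,y\}\notin F}b_{xy}\big(|f(x)|^2+|f(y)|^2\big).
\]
It is the Laplacian of $F$ with a Dirichlet condition on the other edges. In a
gauge where $\theta$ vanishes on $F$, we have
\begin{equation}\label{e:forest}
Q_\theta\leq2Q^F .
\end{equation}

\begin{proposition}\label{p:gauge}
Let $\Gc$ be a graph.
\begin{enumerate}[1)]
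\item Every magnetic potential is gauge equivalent to a $1$-form $\alpha$ such
that $|\alpha_e|\leq3\pi s_e$ for all $e$.
\item There are forests $F_1,F_2$ and functions $\chi_1,\chi_2\geq0$, with
$\chi_1+\chi_2=1$, such that
\[
Q^{F_j}(\chi_jf)\leq2Q_0(f)+36\,w_\Gc[f],
\qquad\mbox{for }f\in\Cc_c(\Vc)\mbox{ and }j=1,2.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We look for $\sigma\in(\R/2\pi\Z)^\Vc$ such that the distance from
$\theta+d\sigma$ to $2\pi\Z$ is at most $3\pi s_e$ on each edge $e$. By
compactness, it is enough to treat the edges of a finite subgraph. We define
$\sigma$ along the pieces of Lemma \ref{l:ears}. On a pendant edge, we use the
new endpoint to make $\theta+d\sigma$ vanish. On an ear $P$, we first give
arbitrary values to $\sigma(x_0)$ and $\sigma(x_k)$ if they are not yet defined.
Let $\Theta\in[-\pi,\pi]$ be congruent to
$\sigma(x_k)-\sigma(x_0)+\sum_j\theta_{x_jx_{j+1}}$. We can then choose $\sigma$
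at the inner vertices so that $\theta+d\sigma=\Theta s_e/s(P)$ on every edge $e$
of $P$. Since $s(P)\geq1/3$, the claim follows.

(2) We look for $\chi_1:\Vc\to[0,1]$, $\chi_2:=1-\chi_1$, and forests $F_1,F_2$
such that, for every edge $e=\{x,y\}$,
\begin{equation}\label{e:chi}
|\chi_1(x)-\chi_1(y)|\leq6s_e,\qquad\mbox{and}\qquad
\chi_j(x),\chi_j(y)\leq6s_e\ \mbox{ if }e\notin F_j .
\end{equation}
The required estimate then holds edge by edge. By compactness again, we may work
in a finite subgraph. A pendant edge is put in both forests, and $\chi_1$ is taken
constant on it. We view an ear $P$ as an interval of length $s(P)\geq1/3$, in
which $e$ has length $s_e$. Any two points of $[0,1]$ are joined by a path in
$[0,1]$ of length at most $2$ that visits $0$ and $1$. So the values at $x_0$ and
$x_k$ extend to a $6$-Lipschitz function $\chi_1$, from the interval onto
$[0,1]$. We put in $F_j$ all the edges of $P$, except one on which $\chi_j$ has a
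zero. This gives \eqref{e:chi}.
\end{proof}

\subsection{A magnetic Hardy inequality}\label{s:hardy}

We recall two results of Marcus, Spielman, and Srivastava.

\begin{theorem}[\cite{MSS2}]\label{t:MSS}
Let $X_1,\ldots,X_n$ be independent random vectors in $\C^d$ that take finitely
many values, and let $Y:=\sum_iX_iX_i^*$.
\begin{enumerate}[1)]
\item The roots of $z\mapsto\EE\det(z-Y)$ are real. With positive probability,
$\|Y\|$ is at most the largest one.
\item If $\EE Y\leq1$ and $\EE|X_i|^2\leq\epsilon$ for all $i$, then
$\|Y\|\leq(1+\sqrt\epsilon)^2$ with positive probability.
\end{enumerate}
\end{theorem}

The first point is the interlacing property of \cite[Sections 3 and 4]{MSS2}.
The second one is \cite[Theorem 1.4]{MSS2}. It is stated there for $\EE Y=1$, and
one reduces to that case by adding short deterministic vectors.

As in \cite{MSS1}, we draw the field at random and locate the roots of the mean
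characteristic polynomial. We shall need phases close to $1$. They are not
centered, so this polynomial is not a matching polynomial. We control it by a
comparison with the Green function of an electrical network.

\begin{proposition}\label{p:hardy}
Let $\Gc$ be finite. Let $(\theta_e)$ be independent random angles that take
finitely many values, with $\EE e^{\rmi\theta_e}=r_e\in[0,1]$. Then, with
positive probability,
\[
Q_\theta\geq\widehat\kappa,\qquad\mbox{where }\
\kappa_e:=\tfrac1{16}\,(1-r_e)\,b_es_e^2 .
\]
\end{proposition}

\begin{proof}
On each edge, set
\[
\beta:=b-\kappa,\qquad b':=\tfrac12(1+r)b,\qquad
\gamma:=\beta-b'=\tfrac12(1-r)\,b\,(1-s^2/8).
\]
Note that $\beta\geq b'\geq\max(rb,b/2)$. Fix $\delta>0$ and let $M$ be the
matrix of the form $Q_\theta-\widehat\kappa+\delta$, that is,
$M_{xx}=\delta+\widehat\beta(x)$ and $M_{xy}=-b_{xy}e^{\rmi\theta_{xy}}$. For
$S\subset\Vc$, let $M_S$ be its principal submatrix and
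$Z_S:=\EE\det M_S$, with $Z_\emptyset=1$. Let $N_S$ be the matrix, indexed by
$S$, of the form
\[
N_S[f]:=\delta\sum_{x\in S}|f(x)|^2+\sum_{\{x,y\}\subset S}b'_{xy}|f(x)-f(y)|^2
+\sum_{x\in S,\,y\notin S}\beta_{xy}|f(x)|^2 .
\]
It is positive definite with non-positive off-diagonal entries. Hence
$G_S:=N_S^{-1}$ has non-negative entries. We prove by induction on $|S|$ that
\begin{equation}\label{e:ind}
Z_S>0\qquad\mbox{and}\qquad
0\leq\Gamma_S:=Z_S^{-1}\,\EE\adj(M_S)\leq G_S\ \mbox{ entrywise},
\end{equation}
where $\adj$ denotes the adjugate matrix.

\noindent{\bf Step 1:} Take any $x\in S$, and set $S':=S\setminus\{x\}$ and
$G:=G_{S'}$. For $y\in S'$, write $b_y$, $r_y$, $\beta_y,\ldots$ for the
quantities attached to $\{x,y\}$, with the value $0$ if it is not an edge. The
phases at $x$ are independent of each other and of $M_{S'}$. Expanding along the
row and the column of $x$, we get, for $z\in S'$,
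\begin{align}
\frac{Z_S}{Z_{S'}}&=M_{xx}-\sum_yb_y^2\,\Gamma_{S'}(y,y)
-\sum_{y\neq y'}r_yb_y\,r_{y'}b_{y'}\,\Gamma_{S'}(y,y'),\label{e:rec1}\\
\EE\adj(M_S)_{xz}&=Z_{S'}\sum_yr_yb_y\,\Gamma_{S'}(y,z),\qquad
\EE\adj(M_S)_{xx}=Z_{S'}.\label{e:rec2}
\end{align}
Set $u:=G\beta$ and $a_y:=\beta_yG(y,y)$, so that $0\leq a_y\leq u_y$. The
induction hypothesis and $rb\leq\beta$ give
\begin{equation}\label{e:low}
\frac{Z_S}{Z_{S'}}\geq M_{xx}-\sum_{y}\Big(\frac{b_y^2}{\beta_y}\,a_y
+r_yb_y(u_y-a_y)\Big),
\end{equation}
where $y$ runs over the neighbors of $x$ in $S'$. On the other hand,
$N_S(x,x)=M_{xx}-\sum_y\gamma_y$, and the principal submatrix of $N_S$ on $S'$ is
$N':=N_{S'}-{\rm diag}(\gamma)$. Moreover, $1/G_S(x,x)$ is the minimum of
$N_S[f]$ subject to $f(x)=1$. Taking $f=u$ on $S'$, and using
$N_{S'}[u]=\sum_y\beta_yu_y$, we find
\begin{equation}\label{e:up}
\frac1{G_S(x,x)}\leq M_{xx}-\sum_y\big(\beta_yu_y+\gamma_y(1-u_y)^2\big).
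\end{equation}

\noindent{\bf Step 2:} We compare \eqref{e:low} and \eqref{e:up} term by term.
Dropping the index $y$, we claim that
\begin{equation}\label{e:scalar}
\beta u+\gamma(1-u)^2-rb(u-a)\geq\frac{b^2}{\beta}\,a .
\end{equation}
For $u\geq0$, the derivative in $u$ of the left-hand side is at least
$\beta-2\gamma-rb=\kappa\geq0$. We may thus take $u=a$, and \eqref{e:scalar}
becomes $\gamma\beta(1-a)^2/a\geq b^2-\beta^2$. All the edge weights in $N_{S'}$
are at least $b/2$, and $x\notin S'$. The definition of $c=c_{xy}$ then gives
$1/G(y,y)\geq\beta+c/2$, that is, $a\leq\beta/(\beta+c/2)$. Therefore
\[
\frac{\beta(1-a)^2}{a}\geq\frac{c^2}{4\beta+2c}\geq\frac{c^2}{4(b+c)}
=\frac{bs^2}{4(1-s)}.
\]
Since $\gamma\geq\frac12(1-r)b(1-s)$, we obtain
$\gamma\beta(1-a)^2/a\geq2b\kappa\geq b^2-\beta^2$, as claimed.

It follows that $Z_S>0$ and $\Gamma_S(x,x)=Z_{S'}/Z_S\leq G_S(x,x)$. Next, the
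matrix $N'^{-1}-G=N'^{-1}{\rm diag}(\gamma)\,G$ has non-negative entries. By
\eqref{e:rec2} and $rb\leq b'$,
\[
0\leq\Gamma_S(x,z)=\Gamma_S(x,x)\sum_yr_yb_y\Gamma_{S'}(y,z)
\leq G_S(x,x)\sum_yb'_y\,N'^{-1}(y,z)=G_S(x,z).
\]
As $x$ was arbitrary, \eqref{e:ind} is proved.

\noindent{\bf Step 3:} For a large constant $\Lambda$, the matrix $Y$ of the form
\[
\Lambda-Q_\theta+\widehat\kappa
=Q_{\theta+\pi}+\big(\Lambda-2\widehat b+\widehat\kappa\big)
\]
is a sum of independent non-negative matrices of rank one: a random one for each
edge and a deterministic one for each vertex. We have shown that
$\EE\det(\Lambda+\delta-Y)=Z_\Vc>0$ for all $\delta>0$. By Theorem \ref{t:MSS},
$\|Y\|\leq\Lambda$ with positive probability.
\end{proof}

\subsection{The strongest field and magnetic bottles}\label{s:bottle}

The estimates of the last two sections match.

\begin{theorem}\label{t:max}
Let $\Gc$ be a graph.
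\begin{enumerate}[1)]
\item Every magnetic potential is gauge equivalent to some $\theta$ with
$\Delta_\theta\leq2\Delta_0+9\pi^2W_\Gc$.
\item There is $\theta_*$, independent of $m$ and gauge equivalent to a potential
with values in $\{0,\pi\}$, such that
\[
W_\Gc\leq16\,\Delta_{\theta_*}\qquad\mbox{and}\qquad
\Delta_{\theta_*}\asymp\Delta_0+W_\Gc .
\]
\end{enumerate}
In particular,
$\sup_\theta\lambda_n(\Delta_\theta)\asymp\lambda_n(\Delta_{\theta_*})
\asymp\lambda_n(\Delta_0+W_\Gc)$ for all $n$.
\end{theorem}

\begin{proof}
The first point follows from Proposition \ref{p:gauge} and \eqref{e:basic}. Let
$\Hc_n$ be as in Lemma \ref{l:s}. Proposition \ref{p:hardy}, with $\theta_e$
uniform in $\{0,\pi\}$, gives $\theta_n$ such that
$w_{\Hc_n}\leq16Q_{\theta_n}$ on $\Hc_n$. A subsequence converges on every edge.
Given $f\in\Cc_c(\Vc)$, the edges that meet its support belong to $\Hc_n$ for $n$
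large. Hence the limit $\theta_*$ satisfies $w_\Gc\leq16Q_{\theta_*}$. We now
pass to a gauge in which $|\theta_*|\leq3\pi s$. Then \eqref{e:basic} gives both
$Q_{\theta_*}\leq2Q_0+9\pi^2w_\Gc$ and
$Q_0\leq2Q_{\theta_*}+9\pi^2w_\Gc\lesssim Q_{\theta_*}$. The last statement
follows from the min-max principle.
\end{proof}

\begin{corollary}\label{c:bottle}
For any graph $\Gc$, the following are equivalent.
\begin{enumerate}[(a)]
\item $\Delta_\theta$ has a compact resolvent for some $\theta$.
\item $T_F$ has a compact resolvent for every forest $F$.
\item $\Delta_0+W_\Gc$ has a compact resolvent.
\item $\Delta_{\theta_*}$ has a compact resolvent.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{e:forest}, (a) implies (b). Assume (b), and let $(f_n)$ be a sequence
in $\Cc_c(\Vc)$ that is bounded for the form norm of $\Delta_0+W_\Gc$. By
Proposition \ref{p:gauge}, $(\chi_jf_n)$ is bounded for the form norm of
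$T_{F_j}$. So $f_n=\chi_1f_n+\chi_2f_n$ has a subsequence that converges in
$\ell^2(\Vc,m)$. This is (c). Theorem \ref{t:max} shows that (c) implies (d), and
(d) implies (a).
\end{proof}

\begin{remark}
For a finite graph, Theorem \ref{t:max} and \eqref{e:basic} give
\[
\tfrac1{17}\,\lambda_1(\Delta_0+W_\Gc)\leq\nu(\Gc)
\leq9\pi^2\,\lambda_1(\Delta_0+W_\Gc).
\]
The same bounds hold if the phases are replaced by matrices in $O(d)$ or $U(d)$,
for any $d$. For the lower one, take $\pm{\rm Id}$ on each edge. For the upper
one, write the holonomy of an ear as $e^{\rmi\Theta}$, where $\Theta$ is
Hermitian and $\|\Theta\|\leq\pi$, and repeat the proof of Proposition
\ref{p:gauge}. The higher rank invariants of \cite{HHKLMP} therefore all agree up
to an absolute factor.
\end{remark}

\subsection{Prescribing the effect of the field}\label{s:prescribe}

We turn to weaker potentials. Small angles $\pm t_e$ cost at most $b_et_e^2$, by
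\eqref{e:basic}, while Proposition \ref{p:hardy} only guarantees a multiple of
$b_es_e^2t_e^2$. To close this gap, we put the fluxes on a well spread set of
edges. The choice of this set is dual to the construction of spectrally thin
trees in \cite{HO}.

\begin{proposition}\label{p:cotree}
Let $\Gc$ be finite and $c_0:=1/4000$. There is a set $R$ of edges, whose
complement is a forest, such that $\rho:=bs1_R$ has the following properties.
\begin{enumerate}[1)]
\item $\|\Pi\alpha\|^2\leq8\sum_e\rho_e\alpha_e^2$ for every $1$-form $\alpha$
supported in $R$.
\item For every $t:R\to[0,1]$, there is a $1$-form $\alpha$ supported in $R$,
with $|\alpha|=t$ on $R$, such that $Q_\alpha\geq c_0\,\widehat{\rho t^2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Apply Lemma \ref{l:ears} to $\Gc$. In each ear $P$, independently, pick one
edge $e$ with probability $s_e/s(P)$. Let $R$ be the set of these edges, and let
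$X_P:=(3b_es_e)^{-1/2}\,\Pi1_e$. By Lemma \ref{l:s}, $\|X_P\|^2=1/3$. Since
$3s(P)\geq1$,
\[
\sum_P\EE X_PX_P^*\leq\sum_eb_e^{-1}(\Pi1_e)(\Pi1_e)^*=\Pi\leq1 .
\]
Theorem \ref{t:MSS} gives a choice of $R$ with
$3\|\sum_PX_PX_P^*\|\leq(1+\sqrt3)^2<8$. This is the first point.

(2) Let $\widetilde\Gc$ be obtained by lowering the weight of each $e\in R$ from
$b_e$ to $\rho_e>0$. Fix $e\in R$, and take $\sigma$ with $d\sigma_e=1$. Write
$1_e-d\sigma=\alpha'+\alpha''$, where $\alpha'$ is supported outside $R$ and
$\alpha''$ in $R\setminus\{e\}$. By the first point and the Cauchy--Schwarz
inequality,
\[
\rho_e=\|\Pi(\alpha'+\alpha'')\|^2
\leq9\Big(\|\alpha'\|^2+\sum_{e'}\rho_{e'}(\alpha''_{e'})^2\Big).
\]
The infimum over $\sigma$ of the parenthesis is the conductance $\widetilde c_e$
in $\widetilde\Gc$. Thus $\widetilde s_e\geq1/10$. Now apply Proposition
\ref{p:hardy} to $\widetilde\Gc$, with angles $\pm t_e$ on $R$, the two signs
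being equally likely, and $0$ elsewhere. Since $1-\cos t\geq2t^2/5$ on $[0,1]$,
some outcome $\alpha$ satisfies
$Q_\alpha\geq\widetilde Q_\alpha\geq c_0\widehat{\rho t^2}$.
\end{proof}

Two lemmas will allow us to move a potential onto $R$. The first one is Maz'ya's
truncation argument \cite{Ma}.

\begin{lemma}\label{l:trunc}
Let $\Gc$ be finite and $v,w\geq0$. Assume that
$v(\{\chi=1\})\lesssim Q_0(\chi)+w(\{\chi>0\})$ for all $\chi:\Vc\to[0,1]$. Then
$v\lesssim Q_0+w$.
\end{lemma}

\begin{proof}
Apply the hypothesis to $\chi_j:=\min(1,(2^{-j}|f|-1)_+)$, multiply by $4^j$, and
sum over $j\in\Z$. One has $\sum_j4^jQ_0(\chi_j)\leq Q_0(|f|)$, and
\[
\sum_j4^j1_{\{\chi_j=1\}}\geq\frac{|f|^2}{16},\qquad
\sum_j4^j1_{\{\chi_j>0\}}\leq\frac43|f|^2. \qedhere
\]
\end{proof}

\begin{lemma}\label{l:sweep}
Let $\Gc$ be any graph, and let $v,w\geq0$ satisfy $v\leq Q_0+w$. There is
$u:\Vc\to[0,1]$ such that $Q_0+v\asymp Q_0+uw$.
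\end{lemma}

\begin{proof}
The map $u\mapsto\big(v+\sum_yb_{\cdot y}u(y)\big)/(v+w+\widehat b)$ is
increasing and preserves $[0,1]^\Vc$. Its iterates, started from $0$, converge to
a solution of $Lu=(1-u)v-uw$. Using \eqref{e:picone} with $h=2-u$ and with
$h=1+u$, we get
\[
uw\leq2Q_0+2v\qquad\mbox{and}\qquad(1-u)v\leq2Q_0+2uw .
\]
By the hypothesis and \eqref{e:gsr},
$v[uf]\leq Q_0(uf)+w[uf]\leq Q_0(f)+(u(1-u)v)[f]$. Hence
$v=u^2v+(1+u)(1-u)v\leq Q_0+3(1-u)v\leq7Q_0+6uw$.
\end{proof}

Proposition \ref{p:cotree} only bounds the total energy of the field, whereas we
need an inequality between forms. We obtain it by maximizing a Ginzburg--Landau
energy over all fields. The idea that a maximizer turns a global estimate into a
local one goes back to Bang \cite{Ba}. The use of vector-valued functions is the
relaxation familiar from \cite{GW}.

\begin{proposition}\label{p:GL}
Let $\Gc$ be finite, $t:R\to[0,1]$, and $w:=\widehat{\rho t^2}$. There is a
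$1$-form $\theta$ such that $Q_\theta\asymp Q_0+w$.
\end{proposition}

\begin{proof}
We extend all forms to maps $\psi:\Vc\to\C^n$ by summing over the components. Set
\[
J_\theta(\psi):=Q_\theta(\psi)+\frac12\sum_xw(x)\big(1-|\psi(x)|^2\big)^2,
\qquad\Phi(\theta):=\inf_{n,\psi}J_\theta(\psi).
\]
As $J_\theta$ only depends on the scalar products of the vectors $\psi(x)$, we
may take $n=|\Vc|$. The radial retraction onto the unit ball does not increase
$J_\theta$. So the infimum is attained, and we only consider minimizers with
$n=|\Vc|$ and $|\psi|\leq1$. The function $\Phi$ is continuous, bounded, and gauge
invariant. We set $\epsilon:=c_0/64$ and choose a $1$-form $\theta$ that
\[
\mbox{maximizes}\quad\Phi(\theta)-\epsilon\|\theta\|^2 .
\]
Let $p:=\widehat{b\theta^2}$. We shall prove that
\begin{equation}\label{e:three}
p\lesssim Q_0+w,\qquad p\lesssim Q_\theta,\qquad w\lesssim Q_0+p .
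\end{equation}
This is enough, since \eqref{e:basic} gives $Q_\theta\leq2Q_0+p$ and
$Q_0\leq2Q_\theta+p$.

\noindent{\bf Step 1:} Let $\psi$ be any minimizer of $J_\theta$. Set
$h:=1-|\psi|^2\in[0,1]$ and $D_e:=|\psi(x)-e^{\rmi\theta_{xy}}\psi(y)|$. Adding a
component $\tau f$ to $\psi$ changes $J_\theta$ by
$\tau^2(Q_\theta(f)-(wh)[f])+O(\tau^4)$. Hence $wh\leq Q_\theta$. The
Euler--Lagrange equation is
\[
\sum_yb_{xy}\big(\psi(x)-e^{\rmi\theta_{xy}}\psi(y)\big)=w(x)h(x)\psi(x).
\]
Taking the scalar product with $\psi(x)$, we get
$\widehat{bD^2}=Lh+2wh|\psi|^2$. We divide by $1+h\in[1,2]$ and apply
\eqref{e:picone} to $1+h$. This gives
$\widehat{bD^2}[f]\leq2Q_0(|f|)+4(wh)[f]$, and so
\begin{equation}\label{e:cacc}
\widehat{bD^2}\leq2Q_0+4w\qquad\mbox{and}\qquad\widehat{bD^2}\leq6Q_\theta .
\end{equation}

\noindent{\bf Step 2:} Fix $f$. Set $g_e:=|f(x)|^2+|f(y)|^2$ and
$\theta^\tau:=(1-\tau g)\theta$ for $\tau>0$. Let $\psi^\tau$ minimize
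$J_{\theta^\tau}$. By the choice of $\theta$,
\[
\epsilon\big(\|\theta\|^2-\|\theta^\tau\|^2\big)
\leq\Phi(\theta)-\Phi(\theta^\tau)
\leq Q_\theta(\psi^\tau)-Q_{\theta^\tau}(\psi^\tau).
\]
Along a sequence $\tau\to0$, $\psi^\tau$ converges to a minimizer $\psi$ of
$J_\theta$. Divide by $\tau$ and use
$|\partial Q_\theta(\psi)/\partial\theta_e|\leq2b_eD_e$. In the limit,
\[
\epsilon\sum_eb_eg_e\theta_e^2\leq\sum_eb_eg_e|\theta_e|D_e .
\]
The Cauchy--Schwarz inequality yields $\epsilon^2p[f]\leq\widehat{bD^2}[f]$. With
\eqref{e:cacc}, we obtain the first two inequalities of \eqref{e:three}.

\noindent{\bf Step 3:} Let $\chi:\Vc\to[0,1]$. Set $A:=\{\chi=1\}$ and
$X:=Q_0(\chi)+p(\{\chi>0\})$. Apply Proposition \ref{p:cotree} after replacing
$t$ by $0$ on the edges that do not meet $A$. We get a $1$-form $\alpha$,
supported on edges that meet $A$, with
\[
Q_\alpha\geq c_0\,w1_A\qquad\mbox{and}\qquad\|\Pi\alpha\|^2\leq8\,w(A).
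\]
The same holds for $-\alpha$, so we may assume that
$\langle\theta,\Pi\alpha\rangle\leq0$. By gauge invariance and the choice of
$\theta$,
\begin{equation}\label{e:compet}
\Phi(\theta+\alpha)=\Phi(\theta+\Pi\alpha)\leq\Phi(\theta)+8\epsilon\,w(A).
\end{equation}
Let now $\psi$ minimize $J_{\theta+\alpha}$, and set $h:=1-|\psi|^2$,
$\xi:=\cos(\pi\chi/2)$, and $\eta:=\sin(\pi\chi/2)$. Since $\xi$ vanishes on $A$,
we have $Q_\theta(\xi\psi)=Q_{\theta+\alpha}(\xi\psi)$. We test $J_\theta$ with
$(\xi\psi,\eta)$, which has one more component and whose squared norm is
$1-\xi^2h$:
\[
\Phi(\theta)\leq Q_{\theta+\alpha}(\xi\psi)+Q_\theta(\eta)
+\frac12\sum_{x\notin A}w(x)h(x)^2 .
\]
By \eqref{e:basic}, $Q_\theta(\eta)\leq5X$. Expanding the squares, with
$\xi^2+\eta^2=1$ and $|\psi|\leq1$, we also find
\[
Q_{\theta+\alpha}(\xi\psi)+Q_{\theta+\alpha}(\eta\psi)
\leq Q_{\theta+\alpha}(\psi)+Q_0(\xi)+Q_0(\eta)
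\leq Q_{\theta+\alpha}(\psi)+\tfrac52X .
\]
Combining these estimates with \eqref{e:compet} gives
\[
Q_{\theta+\alpha}(\eta\psi)+\frac12\sum_{x\in A}w(x)h(x)^2
\leq8\epsilon\,w(A)+\tfrac{15}2X .
\]
Next, $c_0\sum_{A}w(1-h)\leq Q_\alpha(\eta\psi)
\leq2Q_{\theta+\alpha}(\eta\psi)+X$, by \eqref{e:basic} again. Since
$c_0(1-h)+h^2\geq c_0/2$, we infer that
\[
\frac{c_0}2\,w(A)\leq16\epsilon\,w(A)+16X=\frac{c_0}4\,w(A)+16X .
\]
So $w(A)\lesssim X$, and Lemma \ref{l:trunc} gives the last inequality of
\eqref{e:three}.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{t:main}
Let $\Gc$ be a graph and $V:\Vc\to[0,\infty)$.
\begin{enumerate}[1)]
\item If $V\leq\Delta_0+W_\Gc$, there is a magnetic potential $\theta$ such that
\[
\Delta_\theta\asymp\Delta_0+V .
\]
\item The following are equivalent.
\begin{enumerate}[(a)]
\item There are $\theta$ and $K$ with
$K^{-1}(\Delta_0+V)\leq\Delta_\theta\leq K(\Delta_0+V)$.
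\item There are $\theta$ and $K$ with $V\leq K\Delta_\theta$.
\item There is $K$ with $V\leq KT_F$ for every forest $F$.
\item There is $K$ with $V\leq K(\Delta_0+W_\Gc)$.
\end{enumerate}
The best constants $K\geq1$ agree up to absolute factors.
\item There is $\theta$ with
$\Dc(\Delta_\theta^{1/2})=\Dc((\Delta_0+V)^{1/2})$ if and only if
$V\leq K(\Delta_0+W_\Gc+1)$ for some $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Set $v:=mV$. By Lemma \ref{l:sweep}, we may assume that $v\leq w_\Gc$
pointwise. Suppose first that $\Gc$ is finite, and take $R$ and $\rho$ from
Proposition \ref{p:cotree}. We claim that
\begin{equation}\label{e:WR}
w_\Gc\lesssim Q_0+\widehat\rho .
\end{equation}
As the complement of $R$ is a forest, $\theta_*$ is gauge equivalent to a
$1$-form $\alpha_*$ supported in $R$, with $|\alpha_*|\leq\pi$. Let
$\chi:\Vc\to[0,1]$ and $B:=\{\chi>0\}$. Let $\alpha$ be the restriction of
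$\alpha_*$ to the edges that meet $B$, and write $\Pi\alpha=\alpha+d\sigma$. Then
\[
\tfrac1{16}w_\Gc[\chi]\leq Q_{\alpha_*}(e^{\rmi\sigma}\chi)=Q_{\Pi\alpha}(\chi)
\leq2Q_0(\chi)+2\|\Pi\alpha\|^2\leq2Q_0(\chi)+16\pi^2\widehat\rho(B),
\]
and Lemma \ref{l:trunc} gives \eqref{e:WR}.

By \eqref{e:WR}, Lemma \ref{l:sweep} applies to $\widehat\rho$ and to a fixed
multiple of $v$. It gives $u:\Vc\to[0,1]$ with $Q_0+v\asymp Q_0+u\widehat\rho$.
Set $t_{xy}^2:=(u(x)+u(y))/2$. Since $\rho\leq b$ and
$|f(y)|^2\leq2|f(x)|^2+2|f(x)-f(y)|^2$, we have
$Q_0+u\widehat\rho\asymp Q_0+\widehat{\rho t^2}$. Proposition \ref{p:GL} settles
the finite case.

If $\Gc$ is infinite, take $\Hc_n$ as in Lemma \ref{l:s}. The finite case gives
$\theta_n$ on $\Hc_n$, associated with $v_n:=\min(v,w_{\Hc_n})$. We have
$v_n\to v$ pointwise, and a subsequence of $(\theta_n)$ converges in $\R/2\pi\Z$
on every edge. The constants being absolute, both inequalities pass to the limit
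for each $f\in\Cc_c(\Vc)$.

(2) Clearly (a) implies (b), and (b) implies (c) by \eqref{e:forest}. Since
$v[f]\leq2v[\chi_1f]+2v[\chi_2f]$, Proposition \ref{p:gauge} shows that (c)
implies (d). Finally, (d) implies (a) by the first point, applied to $V/K$.

(3) If the form-domains are equal, the closed graph theorem gives
$V\leq K(\Delta_\theta+1)$. This inequality is gauge invariant, and we conclude
with Theorem \ref{t:max}. Conversely, Lemma \ref{l:sweep} with $w=w_\Gc+m$ gives
$u:\Vc\to[0,1]$ such that $\Delta_0+V/K\asymp\Delta_0+uW_\Gc+u$. The first point,
applied to $uW_\Gc$, gives $\theta$ with $\Delta_\theta+1\asymp\Delta_0+V/K+1$.
\end{proof}

\begin{remark}
Taking $V=\deg$, we see that \eqref{e:deg} holds for some field if and only if
$\deg\leq K(\Delta_0+W_\Gc+1)$ for some $K$. On the simple graph $\Z^d$,
$d\geq2$, each edge lies on a square, so $s_e\geq1/4$. Every bounded potential
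$V\geq0$ can therefore be replaced there by a magnetic field.
\end{remark}

\begin{remark}
Let $\Gc=\Gc_1\times_{\mathcal I}\Gc_2$ be an infinite discrete cusp in the sense
of \cite{GT}. If $\Gc_2$ contains a cycle, Lemma \ref{l:s}, applied to each
section, gives $\Delta_0+W_\Gc\geq c/m_1$ for some $c>0$. We recover the
existence of a bottle, and every $V$ with $0\leq V\leq1/m_1$ can be replaced by a
field. If $\Gc_2$ is a tree, the sections form a forest $F$, and their indicator
functions have bounded Rayleigh quotients for $T_F$. No field, whether of product
type or not, then gives a compact resolvent.
\end{remark}

It remains to treat the example of the introduction.

\begin{proof}[Proof of Example \ref{ex:intro}]
Removing an edge between two cycles disconnects the graph, so $s_e=0$ for these
edges. On the $n$-th cycle, $c_e=1/(\ell_n-1)$ and $s_e=1/\ell_n$. This gives
$W_\Gc$, and the second point follows from Theorem \ref{t:main}. If
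$m_n\ell_n^2\to0$, then $W_\Gc\to\infty$ and Corollary \ref{c:bottle} provides a
bottle.

Let $f_n(n,j):=\sin(\pi j/\ell_n)$ for $0\leq j<\ell_n$, and $f_n:=0$ on the
other cycles. These functions have disjoint supports, and their Rayleigh
quotients for $\Delta_0+W_\Gc$ are at most $(\pi^2+2)/(m_n\ell_n^2)$. If the
resolvent is compact, these quotients tend to infinity. This proves the first
point. The Rayleigh quotient of $f_n$ for $\deg$ is $2/m_n$. If $m_n\to0$ and
$\ell_n\to\infty$, no inequality $\deg\leq K(\Delta_0+W_\Gc+1)$ can hold, and
Theorem \ref{t:main} gives the third point.
\end{proof}

\end{document}
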